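\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IE}{\mathbb E}
\newcommand{\IM}{\mathbb M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\eqlaw}{\stackrel{\rm law}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf SCALING LIMITS OF INTERLACEMENTS\\ VIA CHARACTERISTIC FUNCTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Sznitman's theorems on the occupation times of random
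interlacements on $\IZ^d$, $d\ge3$: convergence to the occupation-time measure of
Brownian interlacements at constant intensity, convergence to the Gaussian free
field at high intensity, and, when $d=3$, the scaling limit of the isomorphism
theorem. Two elementary inequalities bound the change of a characteristic function
by the change of the Green function, in $L^1$ for occupation times and in $L^2$ for
Wick squares. The construction of Brownian interlacements is included.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Random interlacements, introduced in \cite{Sz10}, are a Poisson cloud of doubly
infinite random walk paths. Their occupation times have explicit Laplace transforms
\cite{Sz12a}, and are tied to the Gaussian free field by an isomorphism theorem
\cite{Sz12b}. In \cite{Sz13}, Sznitman constructed Brownian interlacements and found
the scaling limits of the occupation times and of the isomorphism theorem. The
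purpose of this article is to prove these results by simpler means.

Let us state them. Throughout, $d\ge3$, and $(L_{x,u})_{x\in\IZ^d}$ is the field of
occupation times of continuous time interlacements at level $u$. Given levels
$u_N\ge0$, set
\begin{equation}\label{0.1}
\cL^N=\frac1{dN^2}\sum_{x\in\IZ^d}L_{x,u_N}\,\delta_{x/N},
\qquad \alpha_N=\frac1d\,N^{d-2}u_N .
\end{equation}
Let $\cL_\alpha$ be the occupation-time measure of Brownian interlacements at level
$\alpha$, and let $\varphi$ and $\Phi$ be the massless Gaussian free fields on
$\IZ^d$ and $\IR^d$. Theorem \ref{t3.2}, which covers the {\it constant intensity
regime}, asserts that
\begin{equation}\label{0.2}
\cL^N\to\cL_\alpha\ \text{ in law, when }\alpha_N\to\alpha\in[0,\infty).
\end{equation}
Theorem \ref{t3.3} treats the {\it high intensity regime}:
\begin{equation}\label{0.3}
\widehat\cL^N=\frac{\cL^N-\IE[\cL^N]}{\sqrt{2\alpha_N}}\to\Phi\ \text{ in law, when }
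\alpha_N\to\infty .
\end{equation}
When $d=3$ and $\alpha_N=\alpha\ge0$, Theorem \ref{t5.2} gives the convergence of
Wick squares
\begin{equation}\label{0.4}
\frac1{3N^2}\sum_{x\in\IZ^3}\wick{(\varphi_x+\sqrt{2u_N})^2}\,\delta_{x/N}
\to\wick{(\Phi+\sqrt{2\alpha})^2}\ \text{ in law},
\end{equation}
and Corollary \ref{c5.3} gives, for independent $\Phi$ and $\cL_\alpha$,
\begin{equation}\label{0.5}
\tfrac12\,\wick{\Phi^2}+\cL_\alpha\ \eqlaw\ \tfrac12\,\wick{(\Phi+\sqrt{2\alpha})^2}.
\end{equation}

The proofs in \cite{Sz13} expand Laplace transforms near the origin, pass to the
limit in each term, and conclude by uniform integrability and analytic continuation.
For \eqref{0.4} they also use regularized determinants and a mollification tuned to
the mesh. None of these steps is needed here. With $X$ a Brownian motion and $G$ its
Green operator, we use the function $h(y)=E_y[\exp\{i\int_0^\infty V(X_t)dt\}]$.
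However large the real potential $V$ is,
\begin{equation}\label{0.6}
|h|\le1,\qquad h=1+iG(Vh),\qquad
\IE[e^{i\la\cL_\alpha,V\ra}]=e^{i\alpha\la V,h\ra},
\end{equation}
and the same holds on the lattice. Pairing the lattice equation with the continuum
equation bounds the difference of the exponents by an $L^1$-distance between the
Green functions, see \eqref{3.5}. This proves \eqref{0.2}. The limit \eqref{0.3} is
read off the lattice version of \eqref{0.6}. For \eqref{0.4} we interpolate between
two covariances. The Wick counter term cancels the diagonal part of the derivative,
and what remains is bounded by the $L^2$-distance between the covariances, see Lemma
\ref{l5.1}.

Several ingredients come from earlier work. Li and Sznitman \cite{LS} study the
Laplace functional of $\cL_\alpha$ through the gauge function, the real counterpart
of $h$, which may be infinite. Our derivation of \eqref{0.6} is theirs with an
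imaginary potential, and the pairing argument is a form of the resolvent identity.
The description of the intensity measure by two-sided Brownian motion is due to
Dereich and D\"oring \cite{DD}, and rests on a Palm formula of Fitzsimmons
\cite{Fi}. We prove this formula in one line and use it to identify the measure,
normalization included, without the theory of quasi-processes or the last exit
decomposition of paths used in \cite{DD}. Gaussian interpolation goes back to Slepian
and Kahane \cite{Sl}, \cite{Kah}. Integration by parts is a known route to
isomorphism theorems, see \cite{BFS}, \cite{BHS}, \cite{Bi}. Among related results,
Rosen \cite{Ro} proves \eqref{0.5} in the continuum by series expansions, Deuschel
and Rodriguez \cite{DR} extend the three-dimensional theory to gradient fields, and
Appendix A of \cite{ABJL} treats the planar Wick square by moments. The simplification
we offer lies in the comparison inequalities \eqref{3.5} and \eqref{5.3}, and in the
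proof of Theorem \ref{t2.1}. No result of \cite{Sz13} or of these later articles is
assumed.

Section 1 fixes notation and lists the classical facts we use. Brownian
interlacements are constructed in Section 2. Section 3 proves \eqref{0.2} and
\eqref{0.3}. In the short Section 4 we rederive the lattice isomorphism theorem, and
Section 5 proves \eqref{0.4} and \eqref{0.5}. Constants $c$ may vary and depend only
on $d$, unless a further dependence is displayed.

\section{Notation and classical facts}

We begin with Green functions. Let $p_t(y,y')$ be the Brownian transition density,
and let $G(y,y')=G(y-y')=\int_0^\infty p_t(y,y')dt$, a constant multiple of
$|y-y'|^{2-d}$. The Green function $g$ of simple random walk on $\IZ^d$ is finite,
even, and satisfies (see \cite{La}, Theorem 1.5.4)
\begin{equation}\label{1.1}
g(x)\sim d\,G(x),\quad\text{as }|x|\to\infty .
\end{equation}
We view lattice objects as step functions on $\IR^d$. For $N\ge1$, write
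$[y]=\lfloor Ny\rfloor/N$, with the integer part taken in each coordinate, and
\[
f_N(y)=f([y]),\qquad G_N(y,y')=\tfrac1d\,N^{d-2}g(N[y]-N[y']).
\]
The index $N=\infty$ refers to the continuum: $[y]=y$, $f_\infty=f$, $G_\infty=G$.
Since $g(x)\le c(1+|x|)^{2-d}$ and $N|y-y'|\le|N[y]-N[y']|+\sqrt d$, it follows from
\eqref{1.1} that
\begin{equation}\label{1.2}
0\le G_N\le c\,G,\quad\text{and}\quad G_N(y,y')\to G(y,y')\ \text{ for }y\ne y'.
\end{equation}
For a kernel $K$ we write $Kf(y)=\int K(y,y')f(y')dy'$. The bracket
$\la f,f'\ra=\int ff'dy$ is bilinear, with no complex conjugation. It also denotes
the action of a measure or a distribution on a function.

Let $\kappa(y)=(1+|y|)^{-d-1}$. Our test functions form the space $\cV$ of real
continuous $V$ such that $V/\kappa$ vanishes at infinity, with norm
$\|V\|=\sup|V|/\kappa$. The compactly supported functions $C_c(\IR^d)$ are dense in
$\cV$, and the Schwartz space $\cS(\IR^d)$ embeds continuously. For $V\in\cV$, one has
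$|V_N|\le c\|V\|\kappa$ and $V_N\to V$ pointwise. Also $\kappa$ is integrable and
$G\kappa$ is bounded. By \eqref{1.2} and dominated convergence,
\begin{gather}
\sup\nolimits_{N\le\infty}\big\|G_N|V_N|\big\|_\infty\le c\|V\|,\qquad
\la V_N,G_NV_N\ra\to\la V,GV\ra,\label{1.3}\\
\|V_N-V\|_{L^1}+\big\la|V_N|,|G_N-G|\,|V|\big\ra\to0 .\label{1.4}
\end{gather}

The following identity will be used twice.

\begin{lemma}\label{l1.1}
Let $K,K'$ be symmetric kernels dominated by a multiple of $G$, let $U,U'$ be
measurable functions dominated by a multiple of $\kappa$, and let $b\in\mathbb C$. If
bounded measurable functions $h,h'$ satisfy $h=1+iK(Uh)$ and $h'=b+iK'(U'h')$, then
\begin{equation}\label{1.5}
b\la U,h\ra-\la U',h'\ra=\la(U-U')h,h'\ra+i\big\la U'h',(K-K')(Uh)\big\ra .
\end{equation}
\end{lemma}

\begin{proof}
Integrate the first equation against $U'h'$ and the second against $Uh$. Subtract,
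and use the symmetry of $K'$. All integrals converge absolutely.
\end{proof}

Next come two facts about Brownian motion, whose law from $y$ is denoted by $P_y$. A
{\it ball} is always closed and of positive radius. Let $B$ be a ball, $H_B$ the
entrance time, $S_B$ the time of last visit (zero if there is none), and $e_B$ the
equilibrium measure, a finite measure on $\partial B$. Chung's formula (\cite{Ch}, or
\cite{Sz98}, p.~60) reads
\begin{equation}\label{1.6}
P_y[S_B\in dt,\,X_{S_B}\in dz]=p_t(y,z)\,e_B(dz)\,dt,\quad t>0 .
\end{equation}
In particular $\int G(y,z)e_B(dz)=1$ in the interior of $B$. For $y\notin B$, let
$P^B_y=P_y[\,\cdot\,|H_B=\infty]$. As $y\notin B$ tends to $z\in\partial B$, these laws
converge weakly on $C(\IR_+,\IR^d)$, see \cite{Bu}. The limit defines $P^B_z$.

On the lattice we need only the defining property of interlacements, see \cite{Sz10},
\cite{Sz12a}. For finite $A\subset\IZ^d$, the field $(L_{x,u})_{x\in A}$ records the
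times spent at the sites of $A$ by a Poisson cloud of simple random walks with jump
rate one, whose starting points have intensity $u\,e_A$. The equilibrium measure
$e_A$ is carried by $A$ and satisfies $\sum_xe_A(x)g(x-x')=1$ for $x'\in A$.

The free field $\varphi$ is centered Gaussian with covariance $g(x-x')$. The free
field $\Phi$ is the random element of $\cS'(\IR^d)$ with
$\IE[e^{i\la\Phi,V\ra}]=e^{-\la V,GV\ra/2}$. For a centered Gaussian variable $\xi$
and $a\in\IR$, we set $\wick{(\xi+a)^2}=(\xi+a)^2-\IE[\xi^2]$. We use Gaussian
integration by parts: if $\xi$ is a centered Gaussian vector with covariance $K$, and
$f$ is smooth with derivatives of polynomial growth, then
\begin{equation}\label{1.7}
\IE[\xi_jf(\xi)]=\textstyle\sum_kK_{jk}\,\IE[\partial_kf(\xi)] .
\end{equation}

Finally, convergence in law of random Radon measures (vague topology), or of random
tempered distributions (strong topology), to a random element of the same space
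follows from the pointwise convergence of the characteristic functionals on
$C_c(\IR^d)$, respectively on $\cS(\IR^d)$. See Theorem 4.2 of \cite{Kal},
respectively \cite{Fe}, \cite{Me}.

\section{Construction of Brownian interlacements}

In this section we construct the intensity measure of Brownian interlacements, and
check that it is the measure of Theorem 2.2 of \cite{Sz13}.

Let $W$ be the space of continuous paths $w:\IR\to\IR^d$ that tend to infinity in
both time directions, with coordinates $X_t$ and shifts $\theta_tw=w(t+\cdot)$. Let
$\pi^*:W\to W^*$ be the quotient map modulo shifts, where $W^*$ carries the quotient
$\sigma$-algebra. For compact $K$, let $W_K^*$ be the set of classes of paths that
meet $K$. On $W$ we set $H_K=\inf\{t\in\IR:X_t\in K\}$. For a ball $B$, define the
finite measure $Q_B$ by
\begin{equation}\label{2.1}
Q_B\big[(X_{-t})_{t\ge0}\in A',\ (X_t)_{t\ge0}\in A\big]
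=\int e_B(dy)\,P^B_y[A']\,P_y[A].
\end{equation}

\begin{theorem}\label{t2.1}
There is a unique measure $\nu$ on $W^*$ whose restriction to $W_B^*$ is
$\pi^*\circ Q_B$, for every ball $B$. Moreover, $Q_B$ is the image of this restriction
under $\pi^*(w)\mapsto\theta_{H_B}w$.
\end{theorem}

\begin{proof}
Uniqueness is clear, since the sets $W_B^*$ exhaust $W^*$ as $B\uparrow\IR^d$.

Let $\IM$ be the $\sigma$-finite measure on $W$ under which $X_0$ has Lebesgue
distribution and, given $X_0$, the paths $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ are
independent Brownian motions. By the symmetry of $p_t$, for $t_1<\dots<t_n$ the
vector $(X_{t_1},\dots,X_{t_n})$ has density $\prod_jp_{t_{j+1}-t_j}(y_j,y_{j+1})$.
Hence $\IM$ is shift invariant. Let $\tau$ be the first time at which $|X|$ attains
its minimum, so that $\tau\circ\theta_t=\tau-t$. Following \cite{DD}, we set
\[
\nu=\pi^*\circ\big(1\{0\le\tau<1\}\,\IM\big).
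\]
For measurable $f\ge0$, the function $\int_\IR f\circ\theta_t\,dt$ is defined on
$W^*$, and by shift invariance
\begin{equation}\label{2.2}
\nu\Big[\int_\IR f\circ\theta_t\,dt\Big]
=\int_\IR\IM[f\circ\theta_t;\,0\le\tau<1]\,dt
=\int_\IR\IM[f;\,0\le\tau+t<1]\,dt=\IM[f].
\end{equation}

Fix a ball $B$, write $H=H_B$, and let $Q$ be the image of $1_{W_B^*}\nu$ under
$\pi^*(w)\mapsto\theta_Hw$. Then $\pi^*\circ Q=1_{W_B^*}\nu$, so it suffices to show
that $Q=Q_B$. Applying \eqref{2.2} to $f\,1\{H\in I\}$, for a bounded interval $I$,
gives
\begin{equation}\label{2.3}
\IM[f;\,H\in I]=\int_IQ[f\circ\theta_{-s}]\,ds .
\end{equation}

First take $I=(-1,0)$ and $f=\gamma(X_H)$, with $\gamma\ge0$. When $H<0$, the time
$-H$ is the last visit to $B$ of the backward path. By \eqref{1.6} and
$\int p_t(y,z)dy=1$,
\begin{equation}\label{2.4}
Q[\gamma(X_0)]=\int dy\,E_y[\gamma(X_{S_B});\,0<S_B<1]=\int\gamma\,de_B .
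\end{equation}
In particular $Q$ is finite.

Next take $I=(0,\ve)$, and bounded continuous $F,F'\ge0$ on $C(\IR_+,\IR^d)$. The
event $\{0<H<\ve\}$ says that the backward path avoids $B$ and that the forward path
enters $B$ before time $\ve$. By the conditional independence of these paths and the
strong Markov property,
\[
\IM\big[F'(X_{-\,\cdot})\,F(X_{H+\,\cdot});\,0<H<\ve\big]
=\IM\big[E^B_{X_0}[F']\,E_{X_H}[F];\,0<H<\ve\big].
\]
Rewriting both sides with \eqref{2.3}, we get
\[
\frac1\ve\int_0^\ve Q\big[F'(X_{-s-\,\cdot})\,F(X_\cdot)\big]ds
=\frac1\ve\int_0^\ve Q\big[E^B_{X_{-s}}[F']\,E_{X_0}[F]\big]ds .
\]
Under $Q$, the point $X_{-s}$ lies outside $B$ and tends to $X_0\in\partial B$ as
$s\downarrow0$. Letting $\ve\to0$, bounded convergence and \eqref{2.4} yield
\[
Q\big[F'(X_{-\,\cdot})\,F(X_\cdot)\big]=\int e_B(dy)\,E^B_y[F']\,E_y[F].
\]
Thus $Q=Q_B$.
\end{proof}

For a compact $K\subseteq B$, the measure
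$Q_K=\theta_{H_K}\circ(1\{H_K<\infty\}Q_B)$ of \cite{Sz13} is therefore the image of
$1_{W_K^*}\nu$ under $\pi^*(w)\mapsto\theta_{H_K}w$. So it does not depend on $B$, and
$\pi^*\circ Q_K=1_{W_K^*}\nu$.

{\it Brownian interlacements} at level $\alpha\ge0$ are the Poisson cloud
$\{\pi^*(w_j)\}$ with intensity $\alpha\nu$. Their {\it occupation-time measure} is
$\cL_\alpha(A)=\sum_j\int_\IR1_A(w_j(t))dt$. It is locally finite, since finitely many
paths meet a given ball and each spends a finite time there.

\section{Occupation times and their scaling limits}

In this section we prove \eqref{0.2} and \eqref{0.3}. The lattice and the continuum
are handled together. For $N<\infty$, let $P^N_y$ be the law of
$(N^{-1}Y_{dN^2t})_{t\ge0}$, where $Y$ is the simple random walk with jump rate one
started at $N[y]$. Set $P_y^\infty=P_y$, $\cL^\infty=\cL_\alpha$ and
$\alpha_\infty=\alpha$. For all $N\le\infty$ and measurable $f\ge0$,
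\begin{equation}\label{3.1}
E^N_y\Big[\int_0^\infty f(X_t)dt\Big]=G_Nf_N(y).
\end{equation}
Further, for each bounded Borel set $D$ there is a finite measure $e$ such that
\begin{equation}\label{3.2}
\begin{array}{l}
\text{on $D$, $\cL^N$ is the occupation measure of a Poisson cloud with intensity}\\[2pt]
\text{$\alpha_N\int e(dy)P^N_y$, and $\int e(dy)\,G_N(y,y')=1$ whenever $[y']\in D$.}
\end{array}
\end{equation}
Indeed, for $N<\infty$ take $e=dN^{2-d}\sum_xe_A(x)\delta_{x/N}$, with
$A=ND\cap\IZ^d$. For $N=\infty$ take $e=e_B$, where the interior of $B$ contains $D$,
and use Theorem \ref{t2.1} and \eqref{1.6}. From \eqref{3.1}, \eqref{3.2} and monotone
convergence,
\begin{equation}\label{3.3}
\IE[\la\cL^N,f\ra]=\alpha_N\la f_N,1\ra,\quad\text{for }f\ge0 .
\end{equation}
In particular $\la\cL^N,\kappa\ra$ is a.s.\ finite, so $\cL^N$ integrates all
functions of $\cV$ and is a random tempered distribution.

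\begin{proposition}\label{p3.1} $(N\le\infty$, $V\in\cV)$

The function $h=h_{N,V}$ given by $h(y)=E^N_y[\exp\{i\int_0^\infty V(X_t)dt\}]$
satisfies
\begin{equation}\label{3.4}
|h|\le1,\qquad h=1+iG_N(V_Nh),\qquad
\IE[e^{i\la\cL^N,V\ra}]=e^{i\alpha_N\la V_N,h\ra}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{3.1} and \eqref{1.3}, $\int_0^\infty|V(X_t)|dt$ has finite mean. So $h$ is
well defined, and $|h|\le1$. Put $A_t=\int_t^\infty V(X_s)ds$. Differentiating
$e^{iA_t}$ in $t$ gives
\[
e^{iA_0}-1=i\int_0^\infty V(X_t)\,e^{iA_t}dt .
\]
Taking expectations, the Markov property and \eqref{3.1} give the equation for $h$.
If $V$ has compact support $D$, then by \eqref{3.2} and the exponential formula for
Poisson clouds,
\[
\IE[e^{i\la\cL^N,V\ra}]=\exp\Big\{\alpha_N\!\int(h-1)\,de\Big\}
=\exp\Big\{i\alpha_N\!\int G_N(V_Nh)\,de\Big\}=e^{i\alpha_N\la V_N,h\ra}.
\]
Both ends are continuous in $V\in\cV$, by \eqref{3.3} and the bound
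$\|h_{N,V}-h_{N,V'}\|_\infty\le c\|V-V'\|$, which follows from \eqref{3.1} and
\eqref{1.3}. The identity thus extends to $\cV$.
\end{proof}

\begin{theorem}\label{t3.2} $(\alpha_N\to\alpha\in[0,\infty))$

The random measures $\cL^N$ converge in law to $\cL_\alpha$ for the vague topology.
\end{theorem}

\begin{proof}
Let $V\in\cV$. Apply Lemma \ref{l1.1}, with $b=1$, to $h_{\infty,V}$ and $h_{N,V}$.
Both are bounded by one, so
\begin{equation}\label{3.5}
\big|\la V,h_{\infty,V}\ra-\la V_N,h_{N,V}\ra\big|
\le\|V-V_N\|_{L^1}+\big\la|V_N|,|G-G_N|\,|V|\big\ra .
\end{equation}
This tends to zero by \eqref{1.4}. By \eqref{3.4}, the characteristic functionals
converge.
\end{proof}

\begin{theorem}\label{t3.3} $(\alpha_N\to\infty)$

For $V\in\cV$, $\la\widehat\cL^N,V\ra$ converges in law to a centered Gaussian variable
with variance $\la V,GV\ra$. Moreover, $\widehat\cL^N$ converges in law to $\Phi$ on
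$\cS'(\IR^d)$.
\end{theorem}

\begin{proof}
Set $t=(2\alpha_N)^{-1/2}$ and $h=h_{N,tV}$, so that $h-1=itG_N(V_Nh)$. By
\eqref{3.3} and \eqref{3.4},
\[
\IE[e^{i\la\widehat\cL^N,V\ra}]=\exp\{i\alpha_Nt\,\la V_N,h-1\ra\}
=\exp\{-\tfrac12\la V_N,G_N(V_Nh)\ra\}.
\]
By \eqref{1.3}, $\|h-1\|_\infty\le ct\|V\|\to0$, and the right-hand side tends to
$e^{-\la V,GV\ra/2}$. This holds for all $V\in\cV$, and both claims follow.
\end{proof}

\section{The isomorphism theorem on the lattice}

We now show that the isomorphism theorem of \cite{Sz12b} is a second consequence of
Lemma \ref{l1.1}. For $N<\infty$, the step function
$\psi_N(y)=(N^{d-2}/d)^{1/2}\varphi_{N[y]}$ is a centered Gaussian field with
covariance $G_N$. For $a\in\IR$ and $V\in\cV$, set
\begin{equation}\label{4.1}
Z^a_N(V)=\int V_N(y)\,\wick{(\psi_N(y)+a)^2}\,dy .
\end{equation}
This is a lattice sum, which converges absolutely, a.s.\ and in $L^2$. It defines a
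random tempered distribution. For $a=\sqrt{2\alpha_N}$ it equals
$\frac1{dN^2}\sum_xV(\frac xN)\,\wick{(\varphi_x+\sqrt{2u_N})^2}$.

\begin{proposition}\label{p4.1} $(V\in C_c(\IR^d))$
\begin{equation}\label{4.2}
\IE\big[e^{\frac i2Z^0_N(V)}\big]\;\IE\big[e^{i\la\cL^N,V\ra}\big]
=\IE\big[e^{\frac i2Z^a_N(V)}\big],\quad\text{for }a=\sqrt{2\alpha_N}.
\end{equation}
\end{proposition}

\begin{proof}
For $a\in\IR$, let $F(a)=\IE[e^{\frac i2Z^a_N(V)}]$ and
$m(y)=\IE[(\psi_N(y)+a)\,e^{\frac i2Z^a_N(V)}]$. The function $m$ is bounded, and
$Z^a_N(V)$ involves finitely many Gaussian variables. By \eqref{1.7},
\[
m=aF(a)+iG_N(V_Nm).
\]
Lemma \ref{l1.1}, applied to $h=h_{N,V}$ and $h'=m$, gives
$\la V_N,m\ra=aF(a)\la V_N,h\ra$. Therefore
\[
F'(a)=i\la V_N,m\ra=ia\la V_N,h\ra F(a),
\]
and $F(a)=F(0)\,e^{\frac i2a^2\la V_N,h\ra}$. We conclude with \eqref{3.4}.
\end{proof}

\section{Wick squares in dimension three}

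In this section $d=3$, so that $G^2$ is locally integrable and $G^2*\kappa$ is
bounded. We first recall how the Wick square of $\Phi$ is defined. We then prove a
comparison inequality, and deduce \eqref{0.4} and \eqref{0.5}.

Fix a smooth radial probability density $\rho$ supported in the unit ball, and let
$\rho_\ve=\ve^{-3}\rho(\cdot/\ve)$. The field
$\Phi_\ve(y)=\la\Phi,\rho_\ve(\cdot-y)\ra$ is continuous in $y$. The covariance of
$\Phi_\ve(y)$ and $\Phi_\delta(y')$ is $C_{\ve,\delta}(y-y')$, where
$C_{\ve,\delta}=G*\rho_\ve*\rho_\delta$ is continuous. Since $G$ is superharmonic, and
harmonic away from the origin,
\begin{equation}\label{5.1}
0\le C_{\ve,\delta}\le G,\quad\text{and}\quad
C_{\ve,\delta}(y)=G(y)\ \text{ for }|y|>\ve+\delta .
\end{equation}
For $V\in C_c(\IR^3)$, let $Z^{a,\ve}(V)=\int V(y)\,\wick{(\Phi_\ve(y)+a)^2}\,dy$.
Two centered, jointly Gaussian variables with covariance $k$ satisfy
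$\IE[\wick{(\xi+a)^2}\;\wick{(\xi'+a)^2}]=2k^2+4a^2k+a^4$. By \eqref{5.1} and dominated
convergence, $\IE[Z^{a,\ve}(V)Z^{a,\delta}(V)]$ thus has a finite limit as
$\ve,\delta\to0$. So $Z^{a,\ve}(V)$ has an $L^2$-limit $Z^a(V)$. The same formula, with
\eqref{1.2} and \eqref{5.1}, shows that
\begin{equation}\label{5.2}
\IE[Z^a(V)^2]+\sup\nolimits_N\IE[Z^a_N(V)^2]\le c(a)\,\|V\|^2 .
\end{equation}
Hence $Z^a$ extends by continuity to $\cV$, and \eqref{5.2} holds there. A continuous
linear map from $\cS(\IR^3)$ to $L^2$ has an $\cS'(\IR^3)$-valued version (\cite{It},
Theorem 2.3.2). For $Z^a$, this version is the {\it Wick square}
$\wick{(\Phi+a)^2}$, as in \cite{Sz13}.

In the next lemma, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $K+a^2$ is the
matrix with entries $K_{jk}+a^2$.

\begin{lemma}\label{l5.1}
Let $\xi,\xi'$ be centered Gaussian vectors in $\IR^n$ with covariances $K,K'$, and
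let $v\in\IR^n$, $a\in\IR$. Set $T=\sum_jv_j\,\wick{(\xi_j+a)^2}$ and
$T'=\sum_jv_j\,\wick{(\xi'_j+a)^2}$. Then
\begin{equation}\label{5.3}
\big|\IE[e^{iT}]-\IE[e^{iT'}]\big|\le2\max_jv_j^2\;\|K-K'\|_2\,
\max\big(\|K+a^2\|_2,\|K'+a^2\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
We may take $\xi,\xi'$ independent. Let $\xi^s=\sqrt s\,\xi+\sqrt{1-s}\,\xi'$, with
covariance $K^s=K'+sD$, where $D=K-K'$. Let $T_s=\sum_jv_j\,\wick{(\xi^s_j+a)^2}$ and
$f(z)=\exp\{i\sum_jv_j(z_j+a)^2\}$. For $0<s<1$, the chain rule and \eqref{1.7} give
\[
\frac d{ds}\,\IE[f(\xi^s)]=\frac12\sum_{j,k}D_{jk}\,\IE[\partial_j\partial_kf(\xi^s)]
=\IE\Big[\Big(i\sum_jv_jD_{jj}-2\,\eta\cdot D\eta\Big)f(\xi^s)\Big],
\]
where $\eta_j=v_j(\xi^s_j+a)$. Now $e^{iT_s}=f(\xi^s)\exp\{-i\sum_jv_jK^s_{jj}\}$, and
the derivative of the last factor cancels the diagonal sum. We are left with
\[
\frac d{ds}\,\IE[e^{iT_s}]=-2\,\IE[(\eta\cdot D\eta)\,e^{iT_s}].
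\]
Let $(o_\ell)$ be an orthonormal basis of eigenvectors of $D$, with eigenvalues
$\lambda_\ell$, and let $\Gamma_{jk}=\IE[\eta_j\eta_k]=v_jv_k(K^s_{jk}+a^2)$. By the
Cauchy--Schwarz inequality,
\[
\IE\big[|\eta\cdot D\eta|\big]\le\sum_\ell|\lambda_\ell|\;o_\ell\cdot\Gamma o_\ell
\le\|D\|_2\|\Gamma\|_2\le\max_jv_j^2\;\|D\|_2\,\|K^s+a^2\|_2 .
\]
The last norm is convex in $s$. Integration over $s\in(0,1)$ gives \eqref{5.3}.
\end{proof}

\begin{theorem}\label{t5.2} $(d=3$, $a\in\IR)$

For each $V\in\cV$, $Z^a_N(V)$ converges in law to $Z^a(V)$. In particular,
\eqref{0.4} holds on $\cS'(\IR^3)$.
\end{theorem}

\begin{proof}
We show that $\IE[e^{iZ^a_N(V)}]\to\IE[e^{iZ^a(V)}]$. By \eqref{5.2}, we may assume
that $V$ is supported in a box $\Lambda=[-R,R)^3$, with $R$ an integer. Fix $\ve>0$.
Apply Lemma \ref{l5.1} to the restrictions of $\psi_N$ and $\Phi_\ve$ to
$\Lambda\cap N^{-1}\IZ^3$, with $v_y=N^{-3}V(y)$. Then $T=Z^a_N(V)$, while $T'$ is a
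Riemann sum, which converges to $Z^{a,\ve}(V)$ for each realization of $\Phi$.

For a matrix $K$ indexed by $\Lambda\cap N^{-1}\IZ^3$, the number $N^{-3}\|K\|_2$ is the
norm in $L^2(\Lambda\times\Lambda)$ of the step function $K([y],[y'])$. The step
functions of our two covariances converge in this space to $G$ and to
$C_{\ve,\ve}$, by \eqref{1.2} and by continuity, respectively. So \eqref{5.3} and
\eqref{5.1} give
\[
\limsup_N\big|\IE[e^{iZ^a_N(V)}]-\IE[e^{iZ^{a,\ve}(V)}]\big|
\le2\|V\|_\infty^2\,\|G-C_{\ve,\ve}\|_{L^2(\Lambda\times\Lambda)}\,
\|G+a^2\|_{L^2(\Lambda\times\Lambda)} .
\]
As $\ve\to0$, the right-hand side tends to zero by \eqref{5.1}, and
$Z^{a,\ve}(V)\to Z^a(V)$ in $L^2$. The claim follows, and \eqref{0.4} is the case
$a=\sqrt{2\alpha}$.
\end{proof}

\begin{corollary}\label{c5.3} $(d=3$, $\alpha\ge0)$

If $\Phi$ and $\cL_\alpha$ are independent, then for each $V\in\cV$,
\begin{equation}\label{5.4}
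\tfrac12Z^0(V)+\la\cL_\alpha,V\ra\ \eqlaw\ \tfrac12Z^{\sqrt{2\alpha}}(V),
\end{equation}
and \eqref{0.5} holds on $\cS'(\IR^3)$.
\end{corollary}

\begin{proof}
Take $u_N=3\alpha/N$, so that $\alpha_N=\alpha$, and let $N\to\infty$ in \eqref{4.2}.
By Theorems \ref{t3.2} and \ref{t5.2}, the two sides of \eqref{0.5} have the same
characteristic functional on $C_c(\IR^3)$. By \eqref{3.3} and \eqref{5.2}, this equality
extends to $\cV$, which contains $\cS(\IR^3)$. Both claims follow.
\end{proof}

\end{document}
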